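\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\haus}{\mathscr{H}}
\newcommand{\Leb}{\mathscr{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
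\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Boundaries of collapsed spaces with lower Ricci bounds and their stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study boundaries of $\RCD(K,N)$ spaces of essential dimension $n$, with no assumption on $N-n$ or on the reference measure. In this generality the boundary is not detected by half-space tangent cones. We define it by a parity condition, which gives the usual boundary for weighted manifolds, for noncollapsed spaces and for $n=2$.

Our main result is that boundary cannot appear in a measured Gromov--Hausdorff limit unless the essential dimension drops. This is new even for limits of closed weighted $n$-manifolds with $\Ric_N\ge K$. We also prove that a ball close to a half ball contains singular points of $\haus^{n-1}$-measure at least $(1-\eps)$ times the Euclidean boundary volume, and we deduce a sharp lower semicontinuity theorem for boundary volumes. The proofs rest on a description of almost every level set of a Lipschitz map to $\R^{n-1}$.
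\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the behaviour of boundaries under convergence of possibly collapsed $\RCD(K,N)$ spaces. The results are of two kinds:
\begin{itemize}
\item a stability theorem for the absence of boundary, in every essential dimension;
\item sharp lower bounds for the size of the singular set near a boundary.
\end{itemize}

Cheeger and Colding \cite{CC97} proved that noncollapsed limits of closed manifolds with a lower Ricci bound have no singular stratum of codimension one. For noncollapsed $\RCD$ spaces, those with $\meas=\haus^N$, this stratum is used to define the boundary \cite{DPG18,KM21}. Stability of the absence of boundary in that class was obtained in \cite{KM21} under a topological assumption and in \cite{BNS22} in general. The latter paper also proves an $\eps$-regularity theorem near half balls and the convergence of boundary volumes. These results depend on the volume monotonicity and rigidity available when $\meas=\haus^N$.

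A general $\RCD(K,N)$ space $(X,\dist,\meas)$ has an \emph{essential dimension} $n\le N$ \cite{MN19,BS20}: the regular set
\[
\cR:=\{x\in X:\ \text{every tangent cone at $x$ is isometric to $\R^n$}\}
\]
has full measure. We write $\cS:=X\setminus\cR$. When $n<N$ much of the noncollapsed picture fails. For $n\ge3$ it may happen that no open subset of $X$ is a manifold \cite{HNW25,Z24}. The Grushin half-planes of Pan and Wei \cite{PW22} have a boundary of Hausdorff dimension larger than one, along which no tangent cone splits a line.

Bru\`e and Deng \cite{BD26} recently proved that spaces with $n=2$ are topological surfaces, possibly with boundary. They ask whether the boundary and the topology are stable under convergence in that class, and announce a forthcoming paper on the two-dimensional case. Here we show, in all dimensions, that boundary is never created in the limit. We assume $n\ge2$ throughout, since spaces with $n=1$ are intervals, lines or circles.

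\subsection{Boundaries of collapsed spaces}

By the examples above, a definition of boundary can rely neither on manifold charts nor on half-space tangent cones. We use instead the fact that a curve with no endpoints leaves a compact set as many times as it enters it.

\begin{definition}\label{def:boundary}
Let $X$ be an $\RCD(K,N)$ space of essential dimension $n$ and let $\Omega\subset X$ be open. A \emph{test map in $\Omega$} is a Lipschitz map $F=(u,f):X\to\R^{n-1}\times\R$ such that $\supp f$ is a compact subset of $\Omega$. A point $w=(y,t)$ with $t\neq0$ is an \emph{odd value} of $F$ if $F^{-1}(w)$ consists of an odd number of points, all of them regular.

We say that $X$ \emph{has boundary in $\Omega$} if the odd values of some test map in $\Omega$ form a set which is not $\Leb^n$-negligible. We denote by $\partial X$ the closed set of points $x$ such that $X$ has boundary in every open neighbourhood of $x$.
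\end{definition}

For instance, the half-space $\R^n_+=\{x_n\ge0\}$ has boundary in $B_1(0)$, as one sees from
\begin{equation}\label{eq:model}
F(x)=\bigl(x_1,\dots,x_{n-1},(1/2-|x|)_+\bigr).
\end{equation}
The same formula, read in coordinates, works for the Grushin half-planes.

\begin{theorem}[Compatibility]\label{thm:compat}
The set $\partial X$ coincides with
\begin{itemize}
\item[(i)] the manifold boundary, if $X$ is a smooth weighted manifold with boundary;
\item[(ii)] the boundary defined in \cite{DPG18}, if $X$ is noncollapsed;
\item[(iii)] the boundary of the topological surface $X$, if $n=2$.
\end{itemize}
In these cases, and more generally if $\haus^n(\cS)=0$, the space $X$ has boundary in an open set $\Omega$ if and only if $\Omega\cap\partial X\neq\emptyset$.
\end{theorem}

We do not know whether the last equivalence always holds. For this reason the results below are stated for open sets.

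\subsection{Stability of the boundary}

Our main theorem is the following.

\begin{theorem}[Stability]\label{thm:stability}
Let $(X_i,\dist_i,\meas_i,p_i)$ be $\RCD(K,N)$ spaces converging in the pmGH topology to $(X,\dist,\meas,p)$. Assume that $X$ and all the $X_i$ have essential dimension $n$. If $X$ has boundary in $B_R(p)$, then $X_i$ has boundary in $B_R(p_i)$ for every large $i$, and
\[
\liminf_{i\to\infty}\haus^{n-1}\bigl(\cS(X_i)\cap B_R(p_i)\bigr)>0 .
\]
In particular, if the spaces $X_i$ have no boundary, then neither does $X$.
\end{theorem}

When $n=N$ this is \cite[Theorem 1.6]{BNS22}. When $n=2$, by Theorem \ref{thm:compat}, it says that each boundary point of the limit surface is a limit of boundary points. We do not address the other parts of the question in \cite{BD26}.

\begin{remark}
The assumption on the dimension is necessary: the product of $\R$ with a flat cone of angle $\theta$ has no boundary, and it converges to a half-plane as $\theta\to0$. Moreover, boundary can disappear in the limit. The quotient of the Riemannian Schwarzschild $4$-manifold by its circle action is an $\RCD(0,4)$ space \cite{GKMS18}. It is a weighted $3$-manifold bounded by the horizon, and it converges to $\R^3$ as the mass tends to zero.
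\end{remark}

Let $\partial^*X$ be the set of points at which at least one tangent cone is isometric to $(\R^n_+,0)$. The next corollary extends the theorem of Cheeger and Colding to weighted manifolds, with no bound on the potentials.

\begin{corollary}\label{cor:weighted}
Let $X$ be a pmGH limit of complete weighted $n$-manifolds without boundary satisfying $\Ric_N\ge K$, with $N<\infty$. If $X$ has essential dimension $n$, then $X$ has no boundary and $\partial^*X=\emptyset$. Moreover, no tangent cone of essential dimension $n$ has boundary, and every nonempty open subset of $X$ has covering dimension at least $n$.
\end{corollary}

\subsection{An $\eps$-regularity theorem and boundary volumes}

The statements in this subsection involve only tangent cones and Hausdorff measures. A $\delta$-boundary ball is one around which the space is metrically close to $\R^n_+$, see Definition \ref{def:balls}. Nothing is required of the measure, which may vanish to any order at the boundary.

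\begin{theorem}[$\eps$-regularity]\label{thm:epsreg}
Let $\eps>0$ and $\delta\le\delta(N,\eps)$. If $B_r(p)$ is a $\delta$-boundary ball in an $\RCD(K,N)$ space of essential dimension $n$, then $X$ has boundary in $B_r(p)$ and
\[
\haus^{n-1}(\cS\cap B_r(p))\ge(1-\eps)\,\omega_{n-1}r^{n-1}.
\]
\end{theorem}

\begin{theorem}[Lower semicontinuity of the boundary volume]\label{thm:lsc}
Let $X_i\to X$ be as in Theorem \ref{thm:stability}, the convergence being realized in a proper metric space $Z$. Then, for every open set $U\subset Z$,
\[
\haus^{n-1}(\partial^*X\cap U)\le\liminf_{i\to\infty}\haus^{n-1}(\cS(X_i)\cap U).
\]
\end{theorem}

If the $X_i$ are smooth weighted manifolds, the right hand side is the unweighted area of their boundaries.

\begin{remark}
For $n=N$ the matching upper bounds hold too \cite[Theorems 1.2 and 1.8]{BNS22}. They fail in the collapsed case. For small $\alpha>0$, the half-planes with metric $\mathrm{d}r^2+r^{-4\alpha}\mathrm{d}v^2$ and suitable weights are $\RCD(0,N)$ for a fixed $N$, and their boundaries have Hausdorff dimension $1+2\alpha$ \cite{PW22,DHPW23}. As $\alpha\to0$ they converge to a weighted Euclidean half-plane.
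\end{remark}

\subsection{Level sets of Lipschitz maps}

We call a locally compact metric space $E$ a \emph{cycle} if, for every Lipschitz function $f:E\to\R$ with compact support, $f^{-1}(t)$ is finite and has even cardinality for a.e. $t\ne0$. Lines and circles are cycles, while a closed half-line is not.

\begin{theorem}[Level sets]\label{thm:levels}
Let $X$ be an $\RCD(K,N)$ space of essential dimension $n$ and let $u:X\to\R^{n-1}$ be Lipschitz. For a.e. $y\in\R^{n-1}$, the set $u^{-1}(y)\cap\cR$ is relatively open in $u^{-1}(y)$ and is a cycle.
\end{theorem}

Thus a typical level set can end only at singular points, although $\cS$ may be dense.

The proof uses harmonic splitting maps. The $L^2$ bound on the Hessian keeps such a map splitting at all scales, outside a family of balls which is small in codimension less than two. This weighted maximal function argument is taken from \cite{CN15,BPS19,BNS22}. We show that the radii of these balls satisfy $\sum_jr_j^{n-1}\le\eta$ even when $\meas$ is not comparable to $\haus^n$, and that the image of the remaining set misses only the corresponding Euclidean balls. The second fact adapts the covering argument behind the lower Ahlfors bound for neck regions in \cite[Section 4]{BNS22}. By the Borel--Cantelli lemma, a typical level set meets finitely many of the balls, so that away from them it is a Euclidean level set.

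The use of degree modulo two to exclude boundary goes back to \cite{CC97}, see also \cite{KM21}. The passage from typical curves to the size of the boundary is in the spirit of Federer's criterion for sets of finite perimeter \cite[4.5.11]{F69}.

\subsection{The remainder of the paper}

Section \ref{sec:prelim} collects the background and two elementary lemmas about cycles. In Section \ref{sec:charts} we build charts on almost Euclidean balls and use them to count preimages. Theorem \ref{thm:levels} is proved in Section \ref{sec:levels}, and Theorems \ref{thm:stability}, \ref{thm:epsreg} and \ref{thm:lsc} in Section \ref{sec:stability}. Section \ref{sec:topology} contains the proofs of Theorem \ref{thm:compat} and Corollary \ref{cor:weighted}.

\section{Preliminaries}\label{sec:prelim}

Reference measures have full support. We normalize $\haus^k$ so that it equals $\Leb^k$ on $\R^k$, and set $\omega_k:=\Leb^k(B_1(0))$. The \emph{distortion} of a map $\Phi$ with values in $\R^n$ on a set $A$ is
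\[
\dis(\Phi;A):=\sup_{y,z\in A}\bigl||\Phi(y)-\Phi(z)|-\dist(y,z)\bigr| .
\]
Lipschitz maps into $\R^k$ are extended componentwise when needed. For a continuous map on a $\sigma$-compact metric space, the cardinality of the preimage is a Borel function of the value. This justifies our uses of Fubini's theorem.

\subsection{$\RCD$ spaces}

We refer to \cite{GMS15,G18} for pointed measured Gromov--Hausdorff (pmGH) convergence and for calculus on $\RCD$ spaces. An $\RCD(K,N)$ space is proper and geodesic, and it satisfies the Bishop--Gromov inequality. It supports a local $(1,1)$-Poincar\'e inequality, with the same ball on both sides \cite{R12,HK00}. The class of normalized pointed $\RCD(K,N)$ spaces is compact. We shall use two further facts.
\begin{itemize}
\item[(a)] The essential dimension is lower semicontinuous under pmGH convergence \cite{K19}.
\item[(b)] If an $\RCD(0,N)$ space is isometric to $\R^n$, its measure is a multiple of $\Leb^n$. If it is isometric to $\R^{n-1}\times[0,\infty)$, its measure is the product of $\Leb^{n-1}$ and a measure on the half-line. This follows from the splitting theorem \cite{G13}.
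\end{itemize}

\begin{definition}\label{def:balls}
Let $X$ be an $\RCD(K,N)$ space of essential dimension $n$. A ball $B_r(x)$ is \emph{$\delta$-regular} if $r^2|K|\le\delta$ and there is a map $\Psi:B_{r/\delta}(x)\to\R^n$ with $\Psi(x)=0$ and distortion at most $\delta r$, whose image is $\delta r$-dense in $B_{r/\delta}(0)$. It is a \emph{$\delta$-boundary ball} if the same holds with $\R^n_+$ in place of $\R^n$.
\end{definition}

If $z\in\cR$ and $\delta>0$, then $B_r(x)$ is $\delta$-regular whenever $r$ is small enough and $\dist(x,z)\le r$. If $X_i\ni x_i\to x\in X$ and $B_r(x)$ is $(\delta/10)$-regular, then $B_r(x_i)$ is $\delta$-regular for large $i$. The latter statement holds for boundary balls as well.

\subsection{Splitting maps}

For $\varphi=(\varphi_1,\dots,\varphi_k)$ we put
\[
e(\varphi):=\sum_{a,b=1}^k|\nabla\varphi_a\cdot\nabla\varphi_b-\delta_{ab}| .
\]
If $\varphi$ is harmonic and $L$-Lipschitz, the functions $\nabla\varphi_a\cdot\nabla\varphi_b$ are locally Sobolev and
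\begin{equation}\label{eq:gradgram}
|\nabla(\nabla\varphi_a\cdot\nabla\varphi_b)|\le2L|\Hess\varphi| ,
\end{equation}
see \cite{G18}. The following is the standard relation between harmonic maps and splittings. For (i) see \cite{AH18}, \cite[Proposition 3.9]{BPS19} and, for the sharp Lipschitz constant, \cite[Remark 3.3]{BNS22}. For (ii) see \cite[Proposition 3.7]{BPS19} and \cite[Lemma 1.21]{ABS19}.

\begin{theorem}\label{thm:splitting}
Let $(X_i,\dist_i,\meas_i,p_i)$ be $\RCD(K_i,N)$ spaces, with $K_i\to0$, converging in the pmGH topology to $Y$.
\begin{itemize}
\item[(i)] Suppose that $Y=\R^k\times Y'$, with base point in $\{0\}\times Y'$. For every $R>0$ there are harmonic maps $\varphi_i:B_R(p_i)\to\R^k$ with $\varphi_i(p_i)=0$, converging uniformly to the projection onto $\R^k$, such that $\limsup_i\Lip\varphi_i\le1$ and
\[
\fint_{B_R(p_i)}\bigl(e(\varphi_i)+|\Hess\varphi_i|^2\bigr)\di\meas_i\to0 .
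\]
\item[(ii)] Suppose that $R_i\to\infty$ and that $\varphi_i:B_{R_i}(p_i)\to\R^k$ are harmonic and uniformly Lipschitz, with $\varphi_i(p_i)=0$ and $\fint_{B_R(p_i)}e(\varphi_i)\di\meas_i\to0$ for every $R\ge1$. Then $Y=\R^k\times Y'$ as a metric measure space, where $Y'$ is a point or an $\RCD(0,N-k)$ space, and a subsequence of $\varphi_i$ converges locally uniformly to the projection.
\end{itemize}
\end{theorem}

When $k$ is the essential dimension, a splitting map controls the measure as well as the distance.

\begin{lemma}\label{lem:fullrank}
For every $\eps>0$ there is $\sigma=\sigma(N,\eps)\in(0,1)$ with the following property. Let $X$ be an $\RCD(K,N)$ space of essential dimension $n$, with $s^2|K|\le\sigma$. Let $\varphi:B_{s/\sigma}(z)\to\R^n$ be harmonic and $4$-Lipschitz, with $\fint_{B_t(z)}e(\varphi)\di\meas\le\sigma$ for every $t\in[s,s/\sigma]$. Then $\dis(\varphi;B_s(z))\le\eps s$, the set $\varphi(B_s(z))$ is $\eps s$-dense in $B_s(\varphi(z))$, and
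\begin{equation}\label{eq:ratio}
\meas(B_{s/2}(z))\ge2^{-n-1/4}\,\meas(B_s(z)).
\end{equation}
\end{lemma}

\begin{proof}
Take counterexamples with $s=1$ and $\sigma\to0$. By Theorem \ref{thm:splitting} (ii), a subsequence converges to $\R^n\times Y'$, and the maps $\varphi-\varphi(z)$ converge to the projection. The limit has essential dimension at most $n$ by (a), so $Y'$ is a point and the limit measure is a multiple of $\Leb^n$. All three conclusions then hold far along the subsequence, a contradiction.
\end{proof}

\subsection{Cycles}

Being a cycle is preserved by biLipschitz homeomorphisms. It also passes to open subsets, since compactly supported Lipschitz functions can be extended by zero.

\begin{lemma}\label{lem:euclid}
If $g:\R^n\to\R^{n-1}$ is Lipschitz, then $g^{-1}(y)$ is a cycle for a.e. $y$.
\end{lemma}

\begin{proof}
We slice the current $[\![\R^n]\!]$ by $g$, see \cite[Sections 3.2 and 4.3]{F69}. For a.e. $y$, the set $E=g^{-1}(y)$ is countably $1$-rectifiable with locally finite $\haus^1$-measure, and it has a unit tangent field $\tau$ such that
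\[
\int_E\partial_\tau h\di\haus^1=0\qquad\text{for every Lipschitz $h$ with compact support.}
\]
Let $f:E\to\R$ be Lipschitz with compact support, and extend it to such a function on $\R^n$. Take $h=\Psi\circ f$, where $\Psi(0)=0$ and $\Psi'\in C_c^\infty(\R\setminus\{0\})$. By the area formula, for a.e. $t\ne0$ the set $E\cap f^{-1}(t)$ is finite, $\partial_\tau f\neq0$ at each of its points, and the signs of $\partial_\tau f$ at these points add up to zero. Hence its cardinality is even.
\end{proof}

\begin{lemma}\label{lem:local}
A locally compact metric space which is covered by open cycles is a cycle.
\end{lemma}

\begin{proof}
Since supports are compact, it suffices to treat a union of two open cycles $V_1,V_2$. Let $f$ be Lipschitz with compact support $C$. Replacing $f$ by $-f$ if needed, we may consider positive levels only. Choose a Lipschitz function $\chi$ with $\chi=0$ on $C\setminus V_2$ and $\chi=1$ on $C\setminus V_1$. For $t>0$ and $0<s<1$ set
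\[
g_1^{t,s}:=\min\{f-t,\ s-\chi\},\qquad g_2^{t,s}:=\min\{f-t,\ \chi-s\}.
\]
The positive part of $g_k^{t,s}$ has compact support in $V_k$. Moreover $g_1^{t,s}-\tau=g_1^{t+\tau,s-\tau}$ and $g_2^{t,s}-\tau=g_2^{t+\tau,s+\tau}$. By Fubini's theorem along lines of slope $\mp1$, the sets $\{g_1^{t,s}=0\}$ and $\{g_2^{t,s}=0\}$ are finite with even cardinality for a.e. $(t,s)$.

Their union contains $\{f=t\}$, which is therefore finite for a.e. $t$. So for a.e. $(t,s)$ we also have $\{f=t,\chi=s\}=\emptyset$, and then
\[
\#\{g_1^{t,s}=0\}+\#\{g_2^{t,s}=0\}=\#\{f=t\}+2\,\#\{f>t,\ \chi=s\}.
\]
It follows that $\#\{f=t\}$ is even.
\end{proof}

\section{Charts on regular balls}\label{sec:charts}

In this section and the next, $X$ is an $\RCD(K,N)$ space of essential dimension $n$.

\subsection{Charts with holes}

A regular ball need not be a manifold. The next result says that it becomes one, as far as curves can tell, after a small family of balls is removed from both the ball and its Euclidean model.

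\begin{theorem}[Charts with holes]\label{thm:chart}
Let $0<\eta<1/100$ and $\delta\le\delta(N,\eta)$, and let $B_r(x)$ be $\delta$-regular. There exist a $2$-Lipschitz map $\varphi:B_{4r}(x)\to\R^n$, with $\varphi(x)=0$, and at most countably many balls $B_{r_j}(x_j)$, with $x_j\in B_{2r}(x)$, such that the following hold for
\[
G:=B_{2r}(x)\setminus\bigcup_j\bar B_{r_j}(x_j).
\]
\begin{itemize}
\item[(i)] $\dis(\varphi;B_{4r}(x))\le\eta r$.
\item[(ii)] $G\subset\cR$, and $\dis(\varphi;B_s(z)\cap B_{4r}(x))\le\eta s$ for all $z\in G$ and $s>0$. In particular
\begin{equation}\label{eq:lower}
|\varphi(y)-\varphi(z)|\ge(1-\eta)\dist(y,z)\qquad\text{for $z\in G$ and $y\in B_{4r}(x)$.}
\end{equation}
\item[(iii)] $\sum_jr_j^{n-1}\le\eta r^{n-1}$.
\item[(iv)] $B_r(0)\subset\varphi(G)\cup\bigcup_j\bar B_{3r_j}(\varphi(x_j))$.
\end{itemize}
\end{theorem}

We call $(\varphi,G)$ an \emph{$\eta$-chart}. The balls $\bar B_{r_j}(x_j)$ are its \emph{holes}, and the balls $\bar B_{3r_j}(\varphi(x_j))$ are its \emph{Euclidean holes}.

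\begin{proof}
We may assume $r=1$ and $\meas(B_1(x))=1$. Put $\eps=\eta/16$, let $\sigma$ be given by Lemma \ref{lem:fullrank}, and put $R=10/\sigma$. We shall choose $\kappa$ small in terms of $N$ and $\sigma$, and then $\delta'$ small in terms of $N$, $\eta$ and $\kappa$. If $\delta$ is small enough, compactness, fact (b) and Theorem \ref{thm:splitting} (i) give a harmonic $2$-Lipschitz map $\varphi:B_R(x)\to\R^n$, with $\varphi(x)=0$, such that
\begin{equation}\label{eq:small}
\int_{B_R(x)}\bigl(e(\varphi)+|\Hess\varphi|^2\bigr)\di\meas\le\delta' .
\end{equation}
We also require $R^2|K|\le1$ and $64|K|\le\sigma$. Below $c$ and $C$ depend only on $N$.

\smallskip
\textbf{Step 1.} For $z\in B_2(x)$ define the stopping radius
\[
\rho(z):=\sup\Bigl\{t\in(0,1]:\ t^{3/2}\fint_{B_t(z)}|\Hess\varphi|^2\di\meas>\kappa\Bigr\},\qquad\sup\emptyset:=0 .
\]
Since $\meas(B_t(z))\ge ct^N$, by \eqref{eq:small} we have $\rho(z)\le(C\delta'/\kappa)^{1/N}<1/4$. We claim that
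\begin{equation}\label{eq:applies}
\text{Lemma \ref{lem:fullrank} applies to $\varphi$ on $B_s(z)$ whenever $\rho(z)<s\le8$.}
\end{equation}
For $1\le t\le8/\sigma$, the average of $e(\varphi)$ on $B_t(z)$ is at most $C\delta'$. For $\rho(z)<t\le1$ and $t/2\le t'\le t$, the Poincar\'e inequality and \eqref{eq:gradgram} give
\begin{equation}\label{eq:telescope}
\Bigl|\fint_{B_{t'}(z)}e(\varphi)\di\meas-\fint_{B_t(z)}e(\varphi)\di\meas\Bigr|
\le Ct\Bigl(\fint_{B_t(z)}|\Hess\varphi|^2\di\meas\Bigr)^{1/2}\le C\sqrt\kappa\,t^{1/4}.
\end{equation}
Summing over dyadic scales, the average of $e(\varphi)$ on $B_t(z)$ is at most $C(\delta'+\sqrt\kappa)\le\sigma$ for every $t\in(\rho(z),8/\sigma]$. This proves \eqref{eq:applies}. Taking $z=x$ and $s=4$ gives (i).

\smallskip
\textbf{Step 2.} We select the holes and prove (iii). If $\rho(z)>0$, choose $t_z\in(\rho(z)/2,\rho(z)]$ for which the inequality defining $\rho(z)$ holds. Iterating \eqref{eq:ratio} at the dyadic scales larger than $\rho(z)$, and using the doubling property once more, we get $\meas(B_{t_z}(z))\ge c\,t_z^{n+1/4}$. Therefore
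\begin{equation}\label{eq:content}
t_z^{\,n-5/4}\le\frac C\kappa\int_{B_{t_z}(z)}|\Hess\varphi|^2\di\meas .
\end{equation}
By Vitali's lemma there is a disjoint subfamily $B_{t_j}(x_j)$ such that each $B_{t_z}(z)$ meets a member with $t_j\ge t_z/2$. Put $r_j:=4t_j$. Then
\begin{equation}\label{eq:covered}
\text{if $\rho(z)>0$, there is $j$ with $z\in B_{r_j}(x_j)$ and $\rho(z)\le r_j$.}
\end{equation}
Since $t_j\le1$, summing \eqref{eq:content} yields $\sum_jr_j^{n-1}\le C\delta'/\kappa\le\eta$.

\smallskip
\textbf{Step 3.} We prove (ii). Let $z\in G$. Then $\rho(z)=0$ by \eqref{eq:covered}, and the distortion estimate follows from \eqref{eq:applies}; for $s\ge8$ note that $B_4(x)\subset B_8(z)$. Letting $s\downarrow\dist(y,z)$ gives \eqref{eq:lower}.

The argument for \eqref{eq:telescope} also applies to each function $\nabla\varphi_a\cdot\nabla\varphi_b$, at every scale $t\le1$. So there is a symmetric matrix $M$, with $|M-\mathrm{Id}|\le C(\delta'+\sqrt\kappa)$, such that
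\[
\fint_{B_t(z)}|\nabla\varphi_a\cdot\nabla\varphi_b-M_{ab}|\di\meas\to0\qquad\text{as $t\to0$.}
\]
The map $M^{-1/2}\varphi$ is harmonic and $4$-Lipschitz. For every $\eps'>0$ it satisfies the assumptions of Lemma \ref{lem:fullrank}, with $\eps'$ in place of $\eps$, at all small scales around $z$. Hence $z\in\cR$.

\smallskip
\textbf{Step 4.} We prove (iv). Let $w\in B_1(0)$, $s_k:=8^{-k}$ and $z_0:=x$. Suppose that $z_k$ has been chosen with $|\varphi(z_k)-w|<s_k$. If $\rho(z_k)<s_k$, then by \eqref{eq:applies} there is $z_{k+1}\in B_{s_k}(z_k)$ with $|\varphi(z_{k+1})-w|\le\eps s_k<s_{k+1}$. All these points lie in $B_{8/7}(x)$.

If the construction stops at $z_k$, then \eqref{eq:covered} gives $j$ with $z_k\in B_{r_j}(x_j)$ and $s_k\le r_j$. Thus $|w-\varphi(x_j)|\le s_k+2r_j\le3r_j$. Otherwise $z_k$ converges to some $z\in B_2(x)$ with $\varphi(z)=w$. Either $z\in G$, or $z$ lies in a hole and $w$ lies in the corresponding Euclidean hole.
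\end{proof}

Since $r_j\le r$, property (iii) also gives
\begin{equation}\label{eq:volholes}
\sum_jr_j^n\le\eta r^n .
\end{equation}

\subsection{Counting preimages}

By compactness we can fix $\gamma=\gamma(n)\in(0,1/100)$ such that every map $T:\bar B_{3/4}(0)\subset\R^n\to\R^n$, with $|T(0)|\le2\gamma$ and distortion at most $2\gamma$, is uniformly within $1/8$ of an orthogonal map.

\begin{proposition}[Odd values]\label{prop:odd}
Let $L\ge1$, $\eps>0$ and $\delta\le\delta(N,L,\eps)$. Let $B_r(x)$ be $\delta$-regular and let $\Phi:B_{4r}(x)\to\R^n$ be $L$-Lipschitz, with
\[
|\Phi(x)|\le\gamma r,\qquad\dis(\Phi;B_{4r}(x))\le\gamma r .
\]
Then, for all $w\in B_{r/2}(0)$ outside a set of measure at most $\eps r^n$, the set $\Phi^{-1}(w)$ consists of an odd number of points, all in $\cR\cap B_r(x)$.
\end{proposition}

\begin{proof}
Let $r=1$, and let $(\varphi,G)$ be an $\eta$-chart, with $\eta$ small in terms of $n$, $L$ and $\eps$. By \eqref{eq:lower}, the map $\Phi\circ(\varphi|_G)^{-1}$ has a $2\sqrt nL$-Lipschitz extension $\tilde\Phi:\R^n\to\R^n$.

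By Theorem \ref{thm:chart} (iv) and \eqref{eq:volholes}, each point of $\bar B_{3/4}(0)$ is within $4\eta^{1/n}$ of $\varphi(G)$. Together with Theorem \ref{thm:chart} (i), this gives $|\tilde\Phi(0)|\le2\gamma$ and $\dis(\tilde\Phi;\bar B_{3/4}(0))\le2\gamma$ for small $\eta$. Hence
\begin{equation}\label{eq:orth}
|\tilde\Phi-O|\le1/8\quad\text{on $\bar B_{3/4}(0)$, for some orthogonal map $O$.}
\end{equation}
So the Brouwer degree of $\tilde\Phi$ on $B_{3/4}(0)$ is $\pm1$ at each $w\in B_{1/2}(0)$. By the degree formula for Lipschitz maps \cite[4.1.26]{F69}, a.e. such $w$ has an odd number of preimages in $B_{3/4}(0)$.

We discard the images of the holes under $\Phi$ and of the Euclidean holes under $\tilde\Phi$. By \eqref{eq:volholes} their total measure is at most $C(n)L^n\eta\le\eps$. Let $w\in B_{1/2}(0)$ be one of the remaining values. If $\Phi(z)=w$, then $\dist(z,x)\le1/2+2\gamma$, so $z\in G\cap B_1(x)$ and $|\varphi(z)|<3/4$. Conversely, if $|a|<3/4$ and $\tilde\Phi(a)=w$, then $a\in\varphi(G)$. Thus $\varphi$ is a bijection from $\Phi^{-1}(w)\subset G\subset\cR$ onto $\tilde\Phi^{-1}(w)\cap B_{3/4}(0)$.
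\end{proof}

\section{Level sets of Lipschitz maps}\label{sec:levels}

\subsection{A countable atlas}

The \emph{core} of an $\eta$-chart on $B_r(x)$ is the set
\[
G^\circ:=B_{r/2}(x)\setminus\bigcup_j\bar B_{4r_j}(x_j)\subset G .
\]
If $z\in G^\circ$, then $\varphi(z)\in B_r(0)$. By \eqref{eq:lower}, $\varphi(z)$ lies in no Euclidean hole. Fix $\eta_0=\eta_0(n)>0$ with $\eta_0\le\gamma/20$ and $64^{n-1}\eta_0\le1/2$.

\begin{lemma}\label{lem:atlas}
There are countably many $\eta_0$-charts whose cores cover $\cR$ up to an $\haus^{n-1}$-negligible set.
\end{lemma}

\begin{proof}
Let $\delta=\delta(N,\eta_0)$ be given by Theorem \ref{thm:chart}. Choose a chart on each $\delta$-regular ball with rational radius and centre in a fixed countable dense set. Let $A$ be the part of $\cR$ not covered by their cores.

If $z\in A$ and $s$ is small, one of the chosen balls $B_r(x)$ satisfies $3s<r<4s$ and $B_s(z)\subset B_{r/2}(x)$. So $A\cap B_s(z)$ is covered by the balls $\bar B_{4r_j}(x_j)$, and
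\begin{equation}\label{eq:improve}
\sum_j(8r_j)^{n-1}\le\eta_0(32s)^{n-1}\le\tfrac12(s/2)^{n-1}.
\end{equation}
Fix $p\in X$. Let $A_k$ be the set of $z\in A\cap B_k(p)$ for which this holds for all $s\le2/k$. By \eqref{eq:improve} with $s=2d$, a subset of $A_k$ of diameter $d\le1/k$ can be covered by subsets $T_j$ of $A_k$ with $\sum_j(\diam T_j)^{n-1}\le d^{n-1}/2$. Starting from a finite cover of $A_k$ by small sets and iterating, we find $\haus^{n-1}(A_k)=0$. Finally $A=\bigcup_kA_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:levels}}

Write $E_y:=u^{-1}(y)$. For each chart $(\varphi,G)$ of Lemma \ref{lem:atlas}, let $\tilde u:\R^n\to\R^{n-1}$ be a Lipschitz extension of $u\circ(\varphi|_G)^{-1}$. For a.e. $y$ the following hold:
\begin{itemize}
\item[(1)] $E_y\cap\cR$ is covered by the cores;
\item[(2)] for each chart, $\tilde u^{-1}(y)$ is a cycle;
\item[(3)] for each chart, $E_y$ meets finitely many holes and $\tilde u^{-1}(y)$ meets finitely many Euclidean holes.
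\end{itemize}
Indeed, (1) holds because $u$ maps $\haus^{n-1}$-negligible sets to $\Leb^{n-1}$-negligible sets, and (2) is Lemma \ref{lem:euclid}. The images of the $j$-th hole and of the $j$-th Euclidean hole have $\Leb^{n-1}$-measure at most a constant times $r_j^{n-1}$. So (3) follows from Theorem \ref{thm:chart} (iii) and the Borel--Cantelli lemma.

Fix such a $y$, a point $z\in E_y\cap\cR$, and a chart with $z\in G^\circ$. The finitely many balls in (3) are closed, and they do not contain $z$ and $\varphi(z)$ respectively. By Theorem \ref{thm:chart} (iv), there is $s>0$ such that
\[
E_y\cap B_s(z)\subset G,\qquad W:=\tilde u^{-1}(y)\cap B_{2s}(\varphi(z))\subset\varphi(G).
\]
The first inclusion shows that $E_y\cap\cR$ is open in $E_y$. The map $(\varphi|_G)^{-1}$ is a biLipschitz embedding of $W$ into $E_y$, and its image contains $E_y\cap B_s(z)$ because $\varphi$ is $2$-Lipschitz. So $E_y\cap B_s(z)$ is biLipschitz to an open subset of the cycle $\tilde u^{-1}(y)$. Lemma \ref{lem:local} concludes the proof. \qed

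\subsection{Two consequences}

The first consequence is that odd values force singular points.

\begin{corollary}\label{cor:singular}
If $F=(u,f)$ is a test map, the set of its odd values has outer measure at most
\[
2\,\|f\|_\infty\,(\Lip u)^{n-1}\,\haus^{n-1}(\cS\cap\supp f).
\]
In particular, $X$ has no boundary in $\Omega$ if $\haus^{n-1}(\cS\cap\Omega)=0$.
\end{corollary}

\begin{proof}
Let $Y$ be a Borel set containing $u(\cS\cap\supp f)$, with $\Leb^{n-1}(Y)\le(\Lip u)^{n-1}\haus^{n-1}(\cS\cap\supp f)$. For a.e. $y\notin Y$, the function $f$ has compact support in the cycle $E_y\cap\cR$. So $\#F^{-1}(y,t)$ is even for a.e. $t\neq0$. By Fubini's theorem, almost all odd values lie in $Y\times[-\|f\|_\infty,\|f\|_\infty]$.
\end{proof}

The second is a form of Sard's theorem.

\begin{lemma}\label{lem:sard}
Let $F:X\to\R^n$ be Lipschitz. For a.e. $w\in\R^n$ and every $z\in F^{-1}(w)\cap\cR$ there is an invertible matrix $A$ such that $\Phi:=A^{-1}(F-w)$ satisfies
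\begin{equation}\label{eq:sard}
\dis(\Phi;B_{5r}(z))\le\gamma r/2\qquad\text{for all small $r>0$.}
\end{equation}
In particular $|\Phi|\ge\dist(\cdot,z)/2$ near $z$.
\end{lemma}

\begin{proof}
For each chart of Lemma \ref{lem:atlas}, let $\tilde F$ be a Lipschitz extension of $F\circ(\varphi|_G)^{-1}$. Consider the points of $\varphi(G)$ which are not density points of $\varphi(G)$, or at which $\tilde F$ has no invertible differential. By Rademacher's theorem and the area formula, their image under $\tilde F$ is negligible. So is the image under $F$ of the part of $\cR$ not covered by the cores. Let $w$ lie outside all these sets. Then $z\in G$ for some chart, $\varphi(z)$ is a density point of $\varphi(G)$, and $A:=D\tilde F(\varphi(z))$ is invertible.

For $y$ near $z$, choose $z'\in G$ with $|\varphi(z')-\varphi(y)|=o(\dist(y,z))$. By \eqref{eq:lower} applied at $z'$, we have $\dist(y,z')=o(\dist(y,z))$. Hence
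\[
F(y)=\tilde F(\varphi(z'))+o(\dist(y,z))=w+A(\varphi(y)-\varphi(z))+o(\dist(y,z)).
\]
By Theorem \ref{thm:chart} (ii), the distortion of $\Phi$ on $B_{5r}(z)$ is at most $5\eta_0r+o(r)$, which gives \eqref{eq:sard}. For the last assertion take $r=\dist(y,z)$.
\end{proof}

\section{Stability and volume estimates}\label{sec:stability}

\subsection{Proof of the stability theorem}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Realize the convergence in a proper metric space $Z$. Let $F=(u,f)$ be a test map in $B_R(p)\subset X$ whose odd values are not negligible. Extend it to a Lipschitz map on $Z$ in such a way that $\supp f$ is a compact subset of the ball $B_R(p)$ of $Z$. For large $i$, the restriction of $F$ to $X_i$ is a test map in $B_R(p_i)$. We show that its odd values have measure bounded below independently of $i$.

\smallskip
\textbf{Step 1.} We choose a value and a scale in $X$. Let $w=(y,t)$ be an odd value of $F|_X$ to which Lemma \ref{lem:sard} applies. Denote its preimages by $z_1,\dots,z_k\in\cR(X)$, where $k$ is odd, and the corresponding matrices by $A_1,\dots,A_k$. Let $L\ge1$ be a common Lipschitz constant for the maps $\Phi_l:=A_l^{-1}(F-w)$ on $Z$. Choose $a,\eps>0$ such that
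\[
A_l^{-1}(B_a(0))\subset B_{1/2}(0)\quad\text{for every $l$},\qquad\eps\sum_l|\det A_l|\le\tfrac12\omega_na^n ,
\]
and let $\delta=\delta(N,L,\eps)$ be given by Proposition \ref{prop:odd}. For $r$ small enough:
\begin{itemize}
\item[(1)] $ar<|t|$, and the balls $\bar B_{5r}(z_l)\subset X$ are disjoint;
\item[(2)] $B_r(z_l)$ is $(\delta/10)$-regular and $\dis(\Phi_l;B_{5r}(z_l))\le\gamma r/2$;
\item[(3)] $|F-w|\ge2ar$ on $X\setminus\bigcup_lB_{3r}(z_l)$.
\end{itemize}
To check (3), note that $|\Phi_l|\ge\dist(\cdot,z_l)/2$ on a fixed neighbourhood of $z_l$. Outside these neighbourhoods $|F-w|$ has a positive lower bound, since $t\neq0$ and $\supp f$ is compact. We fix such an $r$.

\smallskip
\textbf{Step 2.} We count preimages in $X_i$. Choose $X_i\ni z_{l,i}\to z_l$. For large $i$ the balls $B_{4r}(z_{l,i})\subset X_i$ are disjoint, $B_r(z_{l,i})$ is $\delta$-regular, and $\Phi_l$ satisfies the assumptions of Proposition \ref{prop:odd} on $B_{4r}(z_{l,i})$. By (1), the set $F^{-1}(B_{ar}(w))$ is contained in the compact set $\supp f$. Hence (3) gives, for large $i$,
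\[
X_i\cap F^{-1}(B_{ar}(w))\subset\bigcup_lB_{4r}(z_{l,i}).
\]
We apply Proposition \ref{prop:odd} in each of the $k$ balls, which is possible because $X_i$ has essential dimension $n$. Outside a set of measure at most $\eps r^n\sum_l|\det A_l|$, every $w'\in B_{ar}(w)$ has an odd number of preimages in each ball, and all of them are regular. Since $k$ is odd, $w'$ is an odd value of $F|_{X_i}$.

Thus the odd values of $F|_{X_i}$ contain a set of measure $\omega_n(ar)^n/2$. So $X_i$ has boundary in $B_R(p_i)$. As $F$ does not depend on $i$, Corollary \ref{cor:singular} gives a uniform positive lower bound for $\haus^{n-1}(\cS(X_i)\cap B_R(p_i))$.
\end{proof}

\subsection{Proof of the $\eps$-regularity theorem}

\begin{proof}[Proof of Theorem \ref{thm:epsreg}]
We argue by contradiction and rescale to $r=1$. Let $B_1(p_i)\subset X_i$ be $\delta_i$-boundary balls, with $\delta_i\to0$, for which the conclusion fails. Along a subsequence $n$ is constant, and the normalized spaces converge to an $\RCD(0,N)$ space isometric to $(\R^n_+,0)$. By \eqref{eq:model} and Theorem \ref{thm:stability}, $X_i$ has boundary in $B_1(p_i)$ for large $i$. To reach a contradiction it remains to prove
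\begin{equation}\label{eq:goal}
\liminf_{i\to\infty}\haus^{n-1}(\cS(X_i)\cap B_1(p_i))\ge\omega_{n-1}.
\end{equation}

By fact (b) and Theorem \ref{thm:splitting} (i), there are maps $u_i:B_2(p_i)\to\R^{n-1}$ converging uniformly to $(x_1,\dots,x_{n-1})$, with $\limsup_i\Lip u_i\le1$. Let $h_i$ be $1$-Lipschitz functions converging uniformly to $x_n$. For large $i$, the maps $F_i:=(u_i,h_i)$ are $3$-Lipschitz on $B_2(p_i)$. They converge uniformly to the identity, so their distortion tends to zero. Choose Borel sets $Y_i\supset u_i(\cS(X_i)\cap B_1(p_i))$ with
\begin{equation}\label{eq:shadow}
\Leb^{n-1}(Y_i)\le(\Lip u_i)^{n-1}\haus^{n-1}(\cS(X_i)\cap B_1(p_i)).
\end{equation}
Fix $0<\tau<1/10$. We count the preimages under $F_i$ in two ways.

\smallskip
\textbf{Step 1.} For large $i$ and a.e. $y\in B_{1-3\tau}(0)\setminus Y_i$, the set $E:=u_i^{-1}(y)\cap B_1(p_i)$ is contained in $\cR(X_i)$. So it is a cycle by Theorem \ref{thm:levels}. The function $(2\tau-h_i)_+$ has compact support in $E$, because $(1-3\tau)^2+4\tau^2<1$. Therefore
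\begin{equation}\label{eq:even}
\#\bigl(F_i^{-1}(y,t)\cap B_1(p_i)\bigr)\ \text{is even for a.e. $t<2\tau$.}
\end{equation}

\smallskip
\textbf{Step 2.} Let $\delta=\delta(N,3,\tau)<1/2$ be given by Proposition \ref{prop:odd}, and put $\lambda:=\delta\tau/20$. Fix $y_0\in\R^{n-1}$ with $|y_0|\le1-4\tau$. Let $q:=(y_0,\tau)$ and $X_i\ni q_i\to q$. For large $i$, the ball $B_\lambda(q_i)$ is $\delta$-regular and contained in $B_1(p_i)$, and Proposition \ref{prop:odd} applies to $F_i-q$ on $B_{4\lambda}(q_i)$. No other point of $B_1(p_i)$ is mapped into $B_{\lambda/2}(q)$. So every value in $B_{\lambda/2}(q)$, outside a set of measure $\tau\lambda^n$, has an odd number of preimages in $B_1(p_i)$.

Above each $y\in B_{\lambda/4}(y_0)$, the ball $B_{\lambda/2}(q)$ contains a vertical segment of length $\lambda/2$. Comparing with \eqref{eq:even}, we obtain
\[
\Leb^{n-1}\bigl(B_{\lambda/4}(y_0)\setminus Y_i\bigr)\le2\tau\lambda^{n-1}.
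\]
The ball $B_{1-4\tau}(0)$ can be covered by at most $C(n)\lambda^{1-n}$ such balls. Hence
\[
\liminf_{i\to\infty}\Leb^{n-1}(Y_i)\ge\omega_{n-1}(1-4\tau)^{n-1}-2C(n)\tau .
\]
Letting $\tau\to0$ and using \eqref{eq:shadow} proves \eqref{eq:goal}.
\end{proof}

\subsection{Lower semicontinuity of the boundary volume}

\begin{proof}[Proof of Theorem \ref{thm:lsc}]
Let $\ell$ be the right hand side, which we may assume finite. Fix $\eps\in(0,1)$ and $\rho>0$, and let $\delta=\delta(N,\eps)$ be given by Theorem \ref{thm:epsreg}. Consider the closed balls $\bar B_r(x)\subset X\cap U$ such that $r<\rho$ and $B_r(x)$ is a $(\delta/10)$-boundary ball. Each point of $\partial^*X\cap U$ is the centre of arbitrarily small balls of this kind. By Vitali's lemma \cite[Section 3]{S83} there is a disjoint subfamily $\bar B_{r_j}(x_j)$ such that, for every $k$,
\begin{equation}\label{eq:vitali}
\partial^*X\cap U\subset\bigcup_{j\le k}\bar B_{r_j}(x_j)\cup\bigcup_{j>k}\bar B_{5r_j}(x_j).
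\end{equation}
Fix $k$ and choose $X_i\ni x_{j,i}\to x_j$ for $j\le k$. For large $i$, the balls $B_{r_j}(x_{j,i})$ are disjoint $\delta$-boundary balls contained in $U$. Theorem \ref{thm:epsreg} gives $(1-\eps)\omega_{n-1}\sum_{j\le k}r_j^{n-1}\le\ell$.

In particular $\sum_jr_j^{n-1}$ converges. Letting $k\to\infty$ in \eqref{eq:vitali}, the Hausdorff premeasure at scale $10\rho$ satisfies
\[
\haus^{n-1}_{10\rho}(\partial^*X\cap U)\le\omega_{n-1}\sum_jr_j^{n-1}\le\frac\ell{1-\eps}.
\]
We conclude by letting $\rho\to0$ and $\eps\to0$.
\end{proof}

\section{Topological consequences}\label{sec:topology}

\subsection{Comparison with the other notions of boundary}

\begin{proof}[Proof of Theorem \ref{thm:compat}]
By Theorem \ref{thm:epsreg} and Corollary \ref{cor:singular},
\begin{equation}\label{eq:chain}
\partial^*X\cap\Omega\neq\emptyset\ \Longrightarrow\ \text{$X$ has boundary in $\Omega$}\ \Longrightarrow\ \haus^{n-1}(\cS\cap\Omega)>0 .
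\end{equation}
In each of the three cases it suffices to show that $X$ has boundary in $\Omega$ exactly when $\Omega$ meets the set described in the statement.

\smallskip
\textbf{Cases (i) and (ii).} For a smooth manifold, $\cS$ and $\partial^*X$ both equal the manifold boundary. For a noncollapsed space, the boundary of \cite{DPG18} is the closure of the top stratum $\cS\setminus\cS^{N-2}$. This stratum is contained in $\partial^*X$, and $\haus^{N-1}(\cS^{N-2})=0$ by \cite{DPG18}. In both cases the claim follows from \eqref{eq:chain}.

\smallskip
\textbf{Case (iii).} By \cite{BD26}, $X$ is a topological surface. Suppose first that $\Omega$ does not meet its boundary, and that a test map $F$ in $\Omega$ has an odd value $w$ to which Lemma \ref{lem:sard} applies. The map $F|_\Omega$ is proper over each of the half-planes $\{\pm t>0\}$, and it omits the values with $|t|$ large. So its degree modulo two at $w$ is zero. We reach a contradiction by showing that the local degree at each $z\in F^{-1}(w)$ is $\pm1$.

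Let $\Phi$ be as in Lemma \ref{lem:sard}, and run the proof of Proposition \ref{prop:odd} on a small ball $B_r(z)$. Since $\sum_jr_j\le\eta r$, some circle centred at $0$ with radius in $(r/2,3r/4)$ avoids the Euclidean holes. Its preimage under $\varphi|_G$ is a loop in $B_r(z)$. By \eqref{eq:orth}, $\Phi$ does not vanish on this loop and has winding number $\pm1$ along it. For small $r$ the loop lies in a punctured disc around $z$ on which $\Phi\neq0$. So the local degree divides $\pm1$.

Suppose next that $\Omega$ contains a boundary point of the surface. Let $D\subset\Omega$ be a closed half-disc neighbourhood of that point, whose frontier in $X$ is an arc $\Gamma$. Take a chart $(\varphi,G)$ in the interior of $D$, and a point $z\in G$ such that $\varphi(z)$ is a density point of $\varphi(G)$. Let $\Delta$ be a small closed coordinate disc around $z$, and let $w:=(0,1)$. Define $F:=w+\varphi-\varphi(z)$ on $\Delta$, and $F:=0$ on $\Gamma$ and outside $D$. By \eqref{eq:lower}, $F\neq w$ on $\Delta\setminus\{z\}$.

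The annulus $D\setminus\operatorname{int}\Delta$ retracts onto the union of $\partial\Delta$, the arc $\Gamma$ and a segment joining them. So $F$ extends over it as a continuous map into $\R^2\setminus\{w\}$. After a small uniform perturbation away from $z$, we obtain a test map in $\Omega$ with $F^{-1}(w)=\{z\}$. Every value of $w+\varphi(G)-\varphi(z)$ close to $w$ has exactly one preimage, which is regular. These values form a set of positive measure.

\smallskip
\textbf{The case $\haus^n(\cS)=0$.} We must show that if $X$ has no boundary in two open sets $V_1$ and $V_2$, then it has none in $V_1\cup V_2$.

On a cycle, almost every level set of a Lipschitz function $g$ meets each compact set $C$ in finitely many points. To see this, apply the definition to $(\min\{g-c,\psi\})_+$, where $c<\min_Cg$ and $\psi$ is Lipschitz, compactly supported and large on $C$. Now let $F$ be any test map. The set $F(\cS)$ is negligible, so a.e. value with $t\ne0$ has a compact preimage contained in $\cR$. By Theorem \ref{thm:levels} and the previous observation, this preimage is finite for a.e. value.

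Hence $X$ has no boundary in $V$ if and only if, for each test map $(u,f)$ in $V$, the set $\{u=y,f=t\}$ is finite with even cardinality for a.e. $(y,t)$ with $t\neq0$. The proof of Lemma \ref{lem:local}, with $y$ as an additional parameter in Fubini's theorem, shows that this property passes from $V_1$ and $V_2$ to their union.
\end{proof}

\subsection{Covering dimension}

\begin{proposition}\label{prop:dimension}
Let $X$ be an $\RCD(K,N)$ space of essential dimension $n$ with no boundary in a nonempty open set $\Omega$. Then $\Omega$ has covering dimension at least $n$.
\end{proposition}

\begin{proof}
After rescaling, there is an $\eta$-chart $(\varphi,G)$ on a ball $B_1(x)$ with $B_4(x)\subset\Omega$, where $\eta$ is as small as we wish. Suppose that $\Omega$ has dimension at most $n-1$. By \cite[Theorem VI 1]{HW41} there is a map $\psi:\bar B_3(x)\to\R^n\setminus\{0\}$ with $|\psi-\varphi|<1/100$, and we may take it to be Lipschitz. Let $\chi$ be a Lipschitz cutoff function, equal to $1$ on $B_{1/10}(x)$ and to $0$ outside $B_{1/8}(x)$. Put $\Phi:=\varphi+\chi(\psi-\varphi)$.

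By Theorem \ref{thm:chart} (i), $\Phi$ does not vanish on $\bar B_3(x)$, and $\Phi^{-1}(w)=\varphi^{-1}(w)$ whenever $1/4<|w|<1/2$. On $\bar B_3(x)$ define
\[
u:=\frac{(\Phi_1,\dots,\Phi_{n-1})}{|\Phi|},\qquad f:=\Bigl(\min\Bigl\{\frac12-|\Phi|,\ \frac{\Phi_n}{|\Phi|}-\frac12\Bigr\}\Bigr)_+ .
\]
The function $f$ vanishes outside $B_1(x)$. Extending $f$ by zero and $u$ as a Lipschitz map, we get a test map $F=(u,f)$ in $\Omega$. For $|y|<1/4$ and $0<t<1/4$,
\[
F^{-1}(y,t)=\varphi^{-1}(w),\qquad w:=(1/2-t)\bigl(y,\sqrt{1-|y|^2}\bigr).
\]
The map $(y,t)\mapsto w$ is a diffeomorphism onto a fixed open subset of $B_1(0)$. By Theorem \ref{thm:chart} (iv) and \eqref{eq:volholes}, for small $\eta$ this subset meets $\varphi(G)$ in a set of positive measure. By Theorem \ref{thm:chart} (ii), each $w\in\varphi(G)$ has exactly one preimage, which is regular. So $X$ has boundary in $\Omega$, a contradiction.
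\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weighted}]
The approximating manifolds are $\RCD(K,N)$ spaces of essential dimension $n$ with $\cS=\emptyset$. They have no boundary by Corollary \ref{cor:singular}, so $X$ has none by Theorem \ref{thm:stability}. The same theorem, applied to rescalings of $X$, gives the statement about tangent cones. Finally $\partial^*X=\emptyset$ by \eqref{eq:chain}, and the bound on the covering dimension is Proposition \ref{prop:dimension}.
\end{proof}

\end{document}
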